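\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{First-order solutions of nonlinear Schr\"odinger equations with arbitrary nonlinearity and dimension: rigidity, and an exact solution with loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Akhmediev--Eleonskii--Kulagin ansatz solves a nonlinear Schr\"odinger equation. Without loss, for any analytic nonlinearity and in any dimension, it forces the Kerr law and reduces the equation to one dimension. With linear loss or gain, the Kerr equation with the Laplacian has such solutions exactly in dimensions four and higher. We give all of them in closed form.
\end{abstract}

\maketitle

The doubly periodic waves of the Nonlinear Schr\"odinger Equation (NLSE) \cite{AEK,Conforti2020} come from the ansatz
\begin{equation}\label{ansatz}
\psi=[Q(x,z)+i\delta(z)]e^{i\phi(z)},\qquad Q,\delta,\phi\ \text{real}.
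\end{equation}
Sch\"urmann and Serov questioned its consistency \cite{Comment}. Conforti and Akhmediev replied that the solutions are correct and that three parameters suffice \cite{Reply}. The objection has since been renewed \cite{SS2025,SS2026}. The most complete result known to us is that of Conte \cite{Conte}, who listed all solutions of the form (\ref{ansatz}) for the lossless cubic equation in one dimension. We show below that the classification can be carried out without fixing the nonlinearity or the dimension, and that allowing loss produces a solution of a different kind.

We consider
\begin{equation}\label{nls}
i\psi_z+\tfrac12L\psi+F(|\psi|^2)\psi+i\Gamma\psi=0,\qquad
L=\sum_{j,k} g^{jk}(x)\partial_j\partial_k+\sum_j\beta^j(x)\partial_j .
\end{equation}
Here $x$ runs over a convex open set $\Omega\subset\mathbb R^n$, $z$ runs over an interval, and $\Gamma$ is a real constant. The coefficients of $L$ are real and smooth, and $g^{jk}$ is symmetric, of any signature. Thus $L$ may be the Laplacian $\Delta$, the hyperbolic operator of deep-water waves, or the Laplacian of a curved space. The function $F(I)$ is real, nonconstant and analytic for $0<I<\infty$. This covers the cubic--quintic, saturable, power and logarithmic laws. If $F$ is singular at $I=0$, Eq.~(\ref{nls}) is imposed where $\psi\ne0$.

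Borrowing the term of \cite{AEK}, we call (\ref{ansatz}) a \emph{first-order solution} if it solves (\ref{nls}), if $Q,\delta,\phi$ are smooth, and if $\delta\,\nabla Q\not\equiv0$. The last condition discards only fields that, at each $z$, are uniform or real up to a phase. No boundedness, periodicity or boundary condition is assumed.

Firstly, we prove that for $\Gamma=0$ first-order solutions exist only for the Kerr law $F=F_0+\sigma I$. For $\Gamma\ne0$ the same holds within the rational laws and the powers $I^k$, $k>1/2$. Secondly, we find all first-order solutions for the Kerr law and $L=\Delta$. If $\Gamma=0$, they are the one-dimensional waves of \cite{AEK}. If $\Gamma\neq0$, there are none for $n\le3$. For $n\ge4$, $F=\sigma I$ and $\sigma=\pm1$, they are
\begin{equation}\label{bubble}
\psi=\left[\frac{2\ell}{x_1^2+x_2^2+x_3^2+x_4^2+\sigma\ell^2}-i\Gamma\ell\right]e^{-i\sigma\Gamma\ell^2/2},
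\qquad \ell=\ell_0e^{-\Gamma z},\quad \ell_0>0,
\end{equation}
up to a Euclidean motion and a constant phase.

The use of a compatibility condition goes back to \cite{AEK}. In several dimensions it makes $Q$ an isoparametric function, as happens for diffusion equations whose level surfaces do not move \cite{Sakaguchi}. The additional step here is to treat $F$ as an unknown.

We take the points one at a time. Each is stated in \emph{italics} and then proved. Primes denote $d/dI$ on $F$ and $d/dz$ on functions of $z$. We write
\begin{gather*}
h=\delta^2,\quad I=Q^2+h,\quad \omega=\phi',\quad \nu=\delta'+\Gamma\delta,\quad p=(\nu'+\Gamma\nu)/\delta,\\
W=\omega-F,\quad P=p+W^2,\quad X=\omega'+2\Gamma IF',\quad N=F'+2(I-h)F'',
\end{gather*}
and $\langle u,v\rangle=\sum g^{jk}\partial_ju\,\partial_kv$.
\\

\emph{1. Suppose that a first-order solution exists. Regard $W,P,X,N$ as functions of $(I,z)$, and put $D_0=\partial_z+[h'-2\Gamma(I-h)]\partial_I$. On some interval of $z$ with $\delta\ne0$, and for all $I>0$,}
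\begin{align}
N\big[D_0P+2\Gamma P+WX+2(I-h)(WX_I+2F'X)\big]&=PD_0N+2(I-h)WXN_I,\label{even}\\
N\big[4hpF'+D_0X+(\Gamma-\delta'/\delta)X\big]&=2hPWN_I+XD_0N.\label{odd}
\end{align}

The imaginary and real parts of (\ref{nls}) are
\begin{equation}\label{AB}
Q_z=A:=\delta W-\Gamma Q,\qquad LQ=B:=2\nu+2QW .
\end{equation}
Regard $A$ and $B$ as functions of $(Q,z)$. Put $D=\partial_z+A\partial_Q$ and $G=\langle Q,Q\rangle$. Comparing $L(Q_z)$ with $(LQ)_z$, and differentiating $G$ at fixed $x$, we obtain
\begin{equation}\label{compat}
A_{QQ}\,G=DB-A_QB,\qquad \partial_zG\big|_x=2A_QG .
\end{equation}
Now $A_Q=-2\delta QF'-\Gamma$, $A_{QQ}=-2\delta N$ and $DI=\delta B-2\Gamma I$. With $\theta=Q/\delta$, the first equation of (\ref{compat}) becomes
\begin{equation}\label{NG}
-NG=\Pi:=P+\theta X .
\end{equation}
Differentiate (\ref{NG}) at fixed $x$, use the second equation of (\ref{compat}), and multiply by $N$. This gives
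\begin{equation}\label{master}
N\,(D\Pi-2A_Q\Pi)=\Pi\,DN .
\end{equation}

On functions of $(I,z)$ we have $D=D_0+2h\theta W\partial_I$. Moreover,
\[
D\theta=W-(\Gamma+\delta'/\delta)\theta,\qquad h\theta^2=I-h,\qquad -2A_Q=4h\theta F'+2\Gamma .
\]
Hence (\ref{master}) reads $\mathcal E+\theta\,\mathcal O=0$, where $\mathcal E$ and $\mathcal O$ are the differences of the two sides of (\ref{even}) and (\ref{odd}).

Near a point where $\delta\nabla Q\ne0$, the intensity $I$ covers an interval for each $z$. On that interval $h\mathcal E^2=(I-h)\mathcal O^2$. By analyticity this equality holds for all $I>0$. For $0<I<h$ its left side is nonnegative and its right side is nonpositive, so both vanish. Therefore $\mathcal E$ and $\mathcal O$ vanish identically.
\\

\emph{2. If $\Gamma=0$ and a first-order solution exists, then $F=F_0+\sigma I$.}

Suppose that $F''\not\equiv0$. Then
\[
N_I=3F''+2(I-h)F'''
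\]
does not vanish identically for any $h>0$. Otherwise $F''$ would be a nonzero multiple of $|I-h|^{-3/2}$ on each side of $I=h$, and hence singular there.

Assume first that $\delta$ is constant on the interval of point 1. Then $p=0$, and (\ref{even}), (\ref{odd}) become
\[
\omega'\big\{N[3W+4(I-h)F']-2(I-h)WN_I\big\}=0,\qquad N\omega''=2hW^3N_I .
\]
If $\omega'\equiv0$, the second equation gives $N_I\equiv0$. Otherwise the expression in braces, which is affine in $\omega$, vanishes for all values of $\omega$. Taking $W=0$ gives $F'N\equiv0$. Both conclusions are impossible.

We may therefore assume $\delta'\ne0$ and use $h$ as the independent variable. A dot denotes $d/dh$. Put
\[
y=\delta'^2,\qquad M=N_I-2F''=F''+2(I-h)F''' .
\]
Then $\dot y=p$, $h'^2=4hy$, $X=h'\dot\omega$ and $D_0N=h'M$. Also $\omega''-\omega'\delta'/\delta=2h(p\dot\omega+2y\ddot\omega)$. Dividing (\ref{even}) by $h'$ and (\ref{odd}) by $2h$, we find
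\begin{align}
N\big[\dot p+3\dot\omega W-2WF'+4\dot\omega(I-h)F'\big]&=PM+2\dot\omega(I-h)WN_I,\label{E}\\
N\big[p\dot\omega+2y\ddot\omega+2pF'\big]&=PWN_I+2y\dot\omega M.\label{O}
\end{align}
We show that these equations force $\omega$, $p$ and $y$ to be algebraic in $h$, and then reach a contradiction at $h=\infty$. The interval of $h$ is shortened whenever necessary.

(a) We first exclude three special laws. Write (\ref{O}) as
\begin{equation}\label{O2}
W^3N_I=N(p\dot\omega+2y\ddot\omega+2pF')-pWN_I-2y\dot\omega M ,
\end{equation}
and fix $h$.

If $F$ is a quadratic polynomial, the left side has degree $6$ in $I$ and the right side has degree at most $2$.

If $F=c_0+c_1e^{\kappa I}$ with $c_1\kappa\ne0$, the left side contains a nonzero polynomial times $e^{4\kappa I}$. The right side contains only polynomials times $e^{\kappa I}$ and $e^{2\kappa I}$.

Finally, let $F=c_0+c_1I+c_2\sqrt{I-h_0}$, with $c_2\ne0$ and $h_0\le0$. Then
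\[
N=c_1+\tfrac12c_2(h-h_0)(I-h_0)^{-3/2}.
\]
As $I\to\infty$, $N_I$ has exact order $I^{-5/2}$ and $M=O(I^{-3/2})$. If $c_1\ne0$, the left side of (\ref{O2}) has order $I^{1/2}$ and the right side is bounded. If $c_1=0$, the left side has order $I^{-1}$ and the right side is $O(I^{-3/2})$.

So $F$ has none of these three forms. In particular $R:=F'''/F''\not\equiv0$.

(b) We show that $\omega$ is algebraic. By (\ref{O2}), the function $(\omega-F)^3N_I$ of $I$ belongs to
\[
V_h=\operatorname{span}\{N,\ F'',\ N_I,\ 2F'N+FN_I\}.
\]
These four functions, and the functions $F^jN_I$ with $0\le j\le3$, lie in a fixed finite-dimensional space. Their coordinates are polynomial in $h$. On an interval where $\dim V_h$ is maximal, Cramer's rule describes $V_h$ by linear equations with coefficients polynomial in $h$.

Apply these equations to $(\omega-F)^3N_I$. Either we get a nontrivial polynomial relation between $h$ and $\omega$, as required, or all four functions $F^jN_I$ lie in $V_h$ for every $h$ in the interval.

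In the second case they form a basis of $V_h$, because they are linearly independent. Hence $F''=C_h(F)N_I$ for some polynomial $C_h$, that is,
\[
1/C_h(F)=3+2(I-h)R .
\]
The right side is affine in $h$, and $F$ takes an interval of values. Thus
\[
1/C_h(\xi)=r_1(\xi)-h\,r_2(\xi)
\]
identically in $\xi$, where $r_1,r_2$ are fixed rational functions with $r_1(F)=3+2IR$ and $r_2(F)=2R\not\equiv0$.

Suppose that $r_1/r_2$ is not constant. For all but finitely many $h$, it then takes the value $h$ at some $\xi\in\mathbb C$ where $r_2$ is finite. There $1/C_h(\xi)=0$, which is impossible for a polynomial $C_h$. So $r_1=h_0r_2$ for a real constant $h_0$, and $3F''+2(I-h_0)F'''=0$. Analyticity requires $h_0\le0$, and $F$ is the third law excluded in (a).

(c) We show that $p$ is algebraic, and that $y$ is algebraic unless $\omega$ is constant. Suppose that $M_IN-MN_I$ vanishes identically in $I$ and $h$. Its $h^2$ coefficient gives $F''''F''=F'''^2$, so $F'''=\kappa F''$ with a constant $\kappa\ne0$. Then $M-kN$ with $k=\kappa$ equals $F''-\kappa F'$, which is a constant. Since $M/N$ is independent of $I$ and $N$ is not, this constant is zero. Thus $F$ is the exponential law excluded in (a).

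Consequently there are $I_1,I_2$, with $F''(I_j)\neq0$, at which $M/N$ gives two different rational functions of $h$. Divide (\ref{E}) by $N$ and subtract its values at $I_1$ and $I_2$. This removes $\dot p$ and expresses $p$ rationally in $h,\omega,\dot\omega$. The same operation on (\ref{O}) removes $p\dot\omega+2y\ddot\omega$ and expresses $y\dot\omega$ rationally in $h,\omega,p$. This proves the claim. If $\omega$ is constant, $y$ does not occur in (\ref{E}) or (\ref{O}) and is not needed.

(d) Continue these algebraic functions along a complex path to $h=\infty$. There they have convergent Puiseux expansions in descending powers of $h$. Equations (\ref{E}) and (\ref{O}) persist for each fixed $I$, and so does $\dot y=p$. Any such expansion $f$ satisfies $\dot f=O(f/h)$. For $F''(I)\ne0$ we have
\[
M/N=R+O(1/h),\qquad N_I/N=R+O(1/h).
\]
Divide (\ref{E}) and (\ref{O}) by $N$, and choose $I$ with $F''(I)\neq0$ and $R(I)\ne0$.

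Suppose that $\omega$ is unbounded, with leading exponent $\alpha>0$. Then $h\dot\omega\sim\alpha\omega$, and (\ref{E}) gives $p\,(R+o(1))=(2\alpha-1)R\,\omega^2+o(\omega^2)$. Hence
\[
p=(2\alpha-1)\omega^2+o(\omega^2),\qquad y=\frac{2\alpha-1}{2\alpha+1}\,h\omega^2+o(h\omega^2).
\]
The left side of (\ref{O}) is now $o(\omega^3)$. Its right side is
\[
R\,\omega^3\left[2\alpha+2\alpha\,\frac{2\alpha-1}{2\alpha+1}+o(1)\right]
=R\,\omega^3\left[\frac{8\alpha^2}{2\alpha+1}+o(1)\right].
\]
This is a contradiction.

So $\omega$ tends to a finite limit $\omega_\infty$, and both $h\dot\omega$ and $h^2\ddot\omega$ tend to zero. Equation (\ref{E}) gives $p\,(R+o(1))=O(1)$. Hence $p\to p_\infty$ and $\dot p\to0$. Since $y=O(h)$, the terms containing $y$ tend to zero.

Put $W_\infty=\omega_\infty-F$. For every $I$ with $F''(I)\ne0$, the limits of (\ref{E}) and (\ref{O}) are
\[
-2W_\infty F'=(p_\infty+W_\infty^2)R,\qquad 2p_\infty F'=(p_\infty+W_\infty^2)W_\infty R .
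\]
Eliminating $R$ gives $F'\,(p_\infty+W_\infty^2)\equiv0$. Then $F$ is constant, contrary to our assumption. This completes the proof.

Analyticity cannot be weakened to smoothness in point 2. Take $L=\partial_x^2+3\partial_x$, $\delta=1$ and $\phi=0$. Let $F$ be smooth and equal to $-(\sqrt{I-1}-1)(\sqrt{I-1}-2)$ for $2\le I\le5$. Then (\ref{AB}) is solved by $Q=\Phi(x+z)$, where $\Phi'=(\Phi-1)(\Phi-2)$ and $1<\Phi<2$.
\\

\emph{3. Let $\Gamma$ be arbitrary, and let $F$ be rational or a multiple of $I^k$ with $k>1/2$. If a first-order solution exists, then $F=F_0+\sigma I$.}

Fix $z$ in (\ref{odd}), and compare the term $2hW^3N_I$ with the others.

Suppose that a rational $F$ has a complex pole of order $k\ge1$. The pole is not at $I=h$, because $h>0$. There $W^3N_I$ has a pole of exact order $4k+3$. All other terms have order at most $2k+4<4k+3$. So a rational $F$ must be a polynomial.

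Now let $F$ be a polynomial or a power, with leading term $c_1I^k$, where $k>1/2$ and $k\ne1$. As $I\to\infty$,
\[
N_I\sim c_1k(k-1)(2k-1)I^{k-2}.
\]
Thus $W^3N_I$ has exact order $I^{4k-2}$, while all other terms are $O(I^{2k-1})$. This is again impossible.

From here on we consider the Kerr law. A phase rotation and a rescaling of $\psi$ reduce it to $F=\sigma I$, $\sigma=\pm1$. Equations (\ref{AB}) then hold everywhere. Since $\nabla Q_z=A_Q\nabla Q$, a directional derivative of $Q$ that vanishes at some point $(x,z)$ vanishes at that $x$ for all $z$. In particular $Q$ is nonconstant in $x$ for every $z$.

Put $\mu=\omega-\sigma h$, so that
\[
A=\delta(\mu-\sigma Q^2)-\Gamma Q,\qquad B=2\nu+2\mu Q-2\sigma Q^3 .
\]
Wherever $\delta\ne0$, Eq.~(\ref{NG}) gives
\begin{gather}
G=-\sigma Q^4-\frac{2\Gamma}{\delta}Q^3+2\mu Q^2+g_1Q+g_0,\label{G}\\
\sigma\delta g_1=-\mu'-2\sigma\delta\nu,\qquad \sigma g_0=-p-\mu^2.\label{g}
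\end{gather}
The second equation of (\ref{compat}) is now the polynomial identity $DG=2A_QG$. Its $Q^5$ and $Q^4$ coefficients vanish automatically. The remaining four give
\begin{equation}\label{odes}
\begin{gathered}
\Gamma\nu=0,\qquad 2\mu'-6\Gamma\mu+3\sigma\delta g_1=0,\\
g_1'+\Gamma g_1=4\delta p,\qquad g_0'+2\Gamma g_0+\delta\mu g_1=0 .
\end{gathered}
\end{equation}
\\

\emph{4. Let $F=\sigma I$, $\Gamma\neq0$ and $L=\Delta$. First-order solutions exist if and only if $n\ge4$. Up to a Euclidean motion and a constant phase, they are the functions (\ref{bubble}) on domains where these are regular.}

By (\ref{odes}), $\nu=0$. So $\delta$ is a multiple of $e^{-\Gamma z}$ and never vanishes, and $p=0$. Equations (\ref{g}) become $\sigma\delta g_1=-\mu'$ and $\sigma g_0=-\mu^2$. The second equation of (\ref{odes}) gives $\mu'=-6\Gamma\mu$, and the fourth then gives $16\Gamma\mu^2=0$. Hence $\mu=g_1=g_0=0$.

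Put $\ell=-\delta/\Gamma$. Shifting $\phi$ by $\pi$ if necessary, we may assume $\ell>0$. We have found that $\phi'=\sigma\Gamma^2\ell^2$ and
\begin{equation}\label{loss}
Q_z=-\Gamma Q+\sigma\Gamma\ell Q^2,\qquad LQ=-2\sigma Q^3,\qquad \langle Q,Q\rangle=\frac{2}{\ell}Q^3-\sigma Q^4 .
\end{equation}
The set where $Q\ne0$ does not depend on $z$. On it, define $u$ by $Q=2\ell/(u+\sigma\ell^2)$. By the chain rule, (\ref{loss}) is equivalent to
\begin{equation}\label{u}
u_z=0,\qquad Lu=8,\qquad\langle u,u\rangle=4u .
\end{equation}
Conversely, any solution of (\ref{u}) gives (\ref{loss}), and hence (\ref{AB}) with $\delta=-\Gamma\ell$ and $\phi=-\sigma\Gamma\ell^2/2$. So far $L$ has been arbitrary.

Now let $L=\Delta$. Bochner's identity
\begin{equation}\label{bochner}
\tfrac12\Delta|\nabla u|^2=\sum_{j,k} u_{jk}^2+\nabla u\cdot\nabla\Delta u
\end{equation}
gives $\sum u_{jk}^2=16$. The second derivatives $u_{jk}$ are harmonic, so applying $\Delta$ once more gives $\sum|\nabla u_{jk}|^2=0$. On a component of $\{Q\ne0\}$ we therefore have $\nabla u=2(Hx+v)$, with a constant symmetric matrix $H$ and a constant vector $v$.

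Then $u=|Hx+v|^2$ by (\ref{u}). Differentiating this expression gives $H^2=H$ and $Hv=v$, while $\Delta u=8$ gives $\operatorname{tr}H=4$. So $H$ is an orthogonal projection of rank four, and $u$ is the squared distance to an affine subspace of codimension four. This requires $n\ge4$, and every such $u$ satisfies (\ref{u}). Since $u$ is a polynomial, $Q$ cannot tend to zero at a point of $\Omega$. The component is thus all of $\Omega$, and the proof is complete.

For $\sigma=1$, the solution (\ref{bubble}) is smooth for all $x$ and $z$. At each $z$ it consists of the Aubin--Talenti profile \cite{Aubin,Talenti} of width $\ell$, and a uniform background in phase quadrature with it. When $\Gamma>0$ the background decays as $e^{-\Gamma z}$, but the peak amplitude exceeds $(2/\ell_0)e^{\Gamma z}$. In $\mathbb R^4$, the integral $\int|\nabla\psi|^2dx$ is finite and, by scaling, constant. The solution therefore collapses at infinite distance, at a rate equal to the loss coefficient. Its total power is infinite. For $\sigma=-1$ it is singular where $u=\ell^2$.
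\\

\emph{5. Let $F=\sigma I$ and $\Gamma=0$. Near any point where $\langle Q,Q\rangle\ne0$, a first-order solution has the form $\psi=\Psi(s(x),z)$, where}
\begin{equation}\label{s}
\langle s,s\rangle=\epsilon=\pm1,\qquad Ls=0,\qquad i\Psi_z+\tfrac{\epsilon}{2}\Psi_{ss}+\sigma|\Psi|^2\Psi=0 .
\end{equation}
\emph{Such points always exist. If $L=\Delta$, the solution depends on a single Cartesian coordinate throughout $\Omega$.}

For $\Gamma=0$, Eqs.~(\ref{g}) and (\ref{odes}) give $\mu'=-3\sigma h'$, $g_1=4\delta'$, $g_0'=-2\mu h'$ and $\delta''=-\delta(\mu^2+\sigma g_0)$. Integrating, we recover the system of \cite{AEK}, with constants $w,c,d$:
\begin{equation}\label{AEKsys}
\begin{gathered}
\mu=w-3\sigma h,\qquad G=-\sigma Q^4+2\mu Q^2+4\delta'Q+c-2wh+3\sigma h^2,\\
\delta''=\delta\,\dot Y(h),\qquad \delta'^2=Y(h):=d-(w^2+\sigma c)h+4\sigma wh^2-4h^3 .
\end{gathered}
\end{equation}
This holds on each interval where $\delta\ne0$. At a zero of $\delta$ ending such an interval we have $\delta'\ne0$, by uniqueness for the equation for $\delta$. The constants are the same on both sides, because $\mu$, $\delta'$ and $\langle Q,Q\rangle$ are continuous. So (\ref{AEKsys}) holds for all $z$.

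Observe that $B=G_Q/2$. Since $G$ is a nonzero polynomial and $Q$ is nonconstant, there are points $(x_0,z_0)$ with $G\neq0$. Let $\epsilon$ be the sign of $G$ at such a point, and define
\[
s(x)=\int^{Q(x,z_0)}\frac{dq}{\sqrt{\epsilon G(q,z_0)}} .
\]
Then $\langle s,s\rangle=\epsilon$ and $Ls=(B-G_Q/2)/\sqrt{\epsilon G}=0$. The equation $Q_z=A$ determines $Q(x,z)$ from $Q(x,z_0)$, so $Q$ is a function of $s$ and $z$. This proves (\ref{s}). Conversely, any pair $s,\Psi$ satisfying (\ref{s}) gives a solution of (\ref{nls}).

If $L=\Delta$, identity (\ref{bochner}) applied to $s$ gives $s_{jk}=0$. Hence the derivatives of $Q(\cdot,z_0)$ in directions orthogonal to the constant vector $\nabla s$ vanish near $x_0$. As a smooth solution of the analytic elliptic equation $\Delta Q=B$, the function $Q(\cdot,z_0)$ is analytic. These derivatives therefore vanish on $\Omega$, and then for all $z$. Convexity of $\Omega$ finishes the proof.

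On a Riemannian manifold, (\ref{bochner}) acquires the term $\operatorname{Ric}(\nabla s,\nabla s)$. There are thus no lossless first-order solutions when the Ricci curvature is positive, as on a sphere. In indefinite signature, the first two equations of (\ref{s}) form the d'Alembert--Hamilton system \cite{FZY}. For $L=\partial_1^2+\partial_2^2-\partial_3^2$, for example, $s=x_1+f(x_2-x_3)$ is a solution for any smooth $f$.
\\

\emph{6. Let $F=\sigma I$, $\Gamma=0$ and $L=\partial_t^2$. Choose any $w,c$, any $(\delta(0),\delta'(0))\neq(0,0)$, and any $a_0$ with $G(a_0,0)>0$. There is a first-order solution near $t=z=0$ with these data and with $Q(0,0)=a_0$. For $\sigma=1$, every first-order solution extends to a bounded solution on the whole plane. Up to translations, reflection in $t$ and a constant phase, each triple $(w,c,d)$ then gives at most two solutions.}

This point concerns the classical family \cite{AEK,Conforti2020,Conte}. We include a direct proof because the converse half of our classification rests on it, and because it is the point disputed in \cite{Comment,SS2025,SS2026}.

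Define $\delta$, $\mu$ and $G$ by (\ref{AEKsys}), and put $\phi'=\mu+\sigma h$. The relation $\delta'^2=Y(h)$ bounds $\delta$ and $\delta'$, so $\delta$ exists for all $z$. The computation leading to (\ref{AEKsys}) is reversible. It gives the polynomial identities
\[
A_{QQ}G=DB-A_QB,\qquad DG=2A_QG,\qquad B=G_Q/2 .
\]
Solve
\begin{equation}\label{ab}
a'=A(a,z),\qquad b'=A_Q(a,z)\,b,\qquad a(0)=a_0,\quad b(0)^2=G(a_0,0).
\end{equation}
The function $b^2-G(a,z)$ satisfies a homogeneous linear equation and is initially zero, so it vanishes.

For each $z$, define $Q$ by $Q_{tt}=B$, with $Q(0,z)=a(z)$ and $Q_t(0,z)=b(z)$. Then $Q_t^2=G(Q,z)$. The defect $\eta=Q_z-A$ satisfies
\[
\eta_{tt}=B_z+B_QQ_z-A_{QQ}G-A_QB=B_Q\,\eta .
\]
By (\ref{ab}), $\eta=\eta_t=0$ at $t=0$. Hence $\eta\equiv0$, and both equations (\ref{AB}) hold.

Every first-order solution arises in this way, once the origin is placed at a point where $Q_t\ne0$. For $\sigma=1$, the inequality $G\ge0$ bounds $a$, $b$, $Q$ and $Q_t$ uniformly. The solution is then global and bounded.

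It remains to count parameters for $\sigma=1$. Expanding $Y$ about $h$ and using $Q_t^2=G$, we find, for every real $k$,
\begin{equation}\label{squares}
Y(h-k)=(\delta'-2kQ)^2+k\,Q_t^2+k\,(\mu-Q^2+2k)^2 .
\end{equation}
This is a form of Ferrari's resolvent identity for the quartic $G$. Evaluate it at a point where $\delta\,Q_t\ne0$. It shows that $Y>0$ on $[0,h)$, and that $\dot Y(h)<0$ if $Y(h)=0$. Therefore $d>0$, and $\delta$ reaches zero at a finite $z$.

After a translation in $z$ and possibly a phase shift by $\pi$, we have $\delta(0)=0$ and $\delta'(0)=\sqrt d$. The profile $Q(t,0)$ is then a nonconstant solution of $Q_{tt}=G_Q/2$ with
\[
Q_t^2=-Q^4+2wQ^2+4\sqrt d\,Q+c .
\]
Up to translation and reflection in $t$, it is fixed by the choice of an interval on which this quartic is positive. There are at most two such intervals. The equation $Q_z=A$ determines the rest of the solution.

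Equation (\ref{ab}) also explains the discrepancy found in \cite{Comment,SS2025}. There the value $Q(0,z)$ is taken to be independent of $z$, or is treated as arbitrary, whereas it must solve the Riccati equation $a'=A(a,z)$. No condition on the discriminant of $Y$ enters the proof. This answers in the negative the question raised in \cite{SS2026} of whether that discriminant must vanish. Identity (\ref{squares}) proves the assertion of \cite{Reply} that, in the focusing case, the choice $\delta(0)=0$ loses no solutions.
\\

To conclude, among all lossless equations (\ref{nls}) with analytic nonlinearity, the ansatz (\ref{ansatz}) singles out the one-dimensional cubic NLSE. The three-parameter family of \cite{AEK,Conforti2020} therefore has no first-order counterpart for cubic--quintic, saturable or other analytic laws, and the Laplacian admits no first-order solution that depends on two or more Cartesian coordinates. With linear loss or gain, that family disappears and the four-dimensional solution (\ref{bubble}) appears.

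The system (\ref{AEKsys}) and its integration in elliptic functions are due to \cite{AEK,Conforti2020,Conte}, and the static profile in (\ref{bubble}) is classical. To our knowledge, the rigidity statements 2 and 3, the reduction in point 5, and the solution (\ref{bubble}) with its uniqueness are new. One case is left open: for $\Gamma\ne0$, we have excluded non-Kerr laws only within the classes of point 3.

\begin{thebibliography}{99}

\bibitem{AEK}
N. N. Akhmediev, V. M. Eleonskii, and N. E. Kulagin, ``Exact first-order solutions of the nonlinear Schr\"odinger equation,'' Theor. Math. Phys. 72, 809--818 (1987).

\bibitem{Conforti2020}
M. Conforti, A. Mussot, A. Kudlinski, S. Trillo, and N. Akhmediev, ``Doubly periodic solutions of the focusing nonlinear Schr\"odinger equation: Recurrence, period doubling, and amplification outside the conventional modulation-instability band,'' Phys. Rev. A 101, 023843 (2020).

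\bibitem{Comment}
H. W. Sch\"urmann and V. Serov, Comment on Ref.~\cite{Conforti2020}, arXiv:2204.05846 (2022).

\bibitem{Reply}
M. Conforti and N. Akhmediev, Reply to Ref.~\cite{Comment}, arXiv:2209.05892 (2022).

\bibitem{SS2025}
H. W. Sch\"urmann and V. Serov, ``On alleged solutions of the cubically nonlinear Schr\"odinger equation,'' arXiv:2502.10234 (2025).

\bibitem{SS2026}
H. W. Sch\"urmann and V. Serov, ``On hyperbolic and rational solutions of the cubically nonlinear Schr\"odinger equation,'' arXiv:2604.13838 (2026).

\bibitem{Conte}
R. Conte, ``Explicit breather solution of the nonlinear Schr\"odinger equation,'' Theor. Math. Phys. 209, 1366 (2021); arXiv:2104.06205.

\bibitem{Sakaguchi}
S. Sakaguchi, ``When are the spatial level surfaces of solutions of diffusion equations invariant with respect to the time variable?,'' J. Anal. Math. 78, 219--243 (1999).

\bibitem{Aubin}
T. Aubin, ``Probl\`emes isop\'erim\'etriques et espaces de Sobolev,'' J. Differential Geom. 11, 573--598 (1976).

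\bibitem{Talenti}
G. Talenti, ``Best constant in Sobolev inequality,'' Ann. Mat. Pura Appl. 110, 353--372 (1976).

\bibitem{FZY}
W. I. Fushchich, R. Z. Zhdanov, and I. A. Yegorchenko, ``On the reduction of the nonlinear multi-dimensional wave equations and compatibility of the d'Alembert--Hamilton system,'' J. Math. Anal. Appl. 161, 352--360 (1991).

\end{thebibliography}
\end{document}
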